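\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\vep{\varepsilon}
\def\1{{\bf 1}}
\def\Id{\mathrm{Id}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\noi}{\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Spurious factors in heterogeneous and\\ random-coefficient AR(1) panels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when principal component analysis finds factors in an $N\times n$ panel of independent AR(1) series, which has none. For all $N,n$ and arbitrary roots $a_i\in[0,1]$, the mean of the largest eigenvalue of the sample correlation matrix exceeds 1 by an amount of exact order $\sqrt\Lambda+\Lambda$. Here $\Lambda$ is the sum of $1/(1+n(1-a_i))$ over all units except the most persistent one. For random roots whose density behaves like $(1-x)^{\beta-1}$ near unity, $0<\beta<1$, the leading eigenvalues have a conditionally Gaussian, a Poisson or a deterministic limit, depending on the limit of $N/n^\beta$. As a consequence we obtain the exact thresholds at which the Bai--Ng criterion starts to report factors in such stationary panels.
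\end{abstract}

\section{Introduction}

Large panels of economic time series are commonly summarized by the leading principal components of their sample correlation matrix, and large eigenvalues of this matrix are read as evidence of common factors. Uhlig \cite{uhl} challenged this reading by an experiment. He simulated mutually independent AR(1) series with roots fitted to a macroeconomic data set, and found that a few components explained nearly as much of the artificial data as of the real data. The model behind the experiment is
\begin{equation}\label{ar}
X_i(t)=a_iX_i(t-1)+\vep_i(t),\qquad t=1,\dots,n,\quad i=1,\dots,N,
\end{equation}
with $a_i\in[0,1]$. We take the stationary solution if $a_i<1$ and put $X_i(0)=0$ if $a_i=1$. Unless stated otherwise, the $\vep_i(t)$, $i\ge1$, $t\in\Z$, are i.i.d.\ with zero mean, unit variance and finite fourth moment. Let $P$ be the projection in $\R^n$ that subtracts the sample mean. The standardized series are $u_i:=PX_i/|PX_i|$, where $0/|0|$ is read as a fixed unit vector. Put
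\begin{equation}\label{RS}
R:=(\la u_i,u_j\ra)_{1\le i,j\le N},\qquad S:=\sum_{i=1}^Nu_i\otimes u_i .
\end{equation}
The sample correlation matrix $R$ and the $n\times n$ matrix $S$ have the same non-zero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. The eigenvectors of $S$ are the estimated factors, and $\lambda_j/N$ is the share of variance explained by the $j$th of them.

The two extreme cases are well understood. For white noise, Jiang \cite{jia} proved that $\lambda_1\to(1+\sqrt\alpha)^2$ when $N/n\to\alpha$. For integrated series, Onatski and Wang \cite{ow1} showed that a few `spurious factors' absorb most of the variance and are accepted by the information criteria of Bai and Ng \cite{bn}. In \cite{ow2} they extended this to heterogeneous local-to-unity roots, and conjectured the same behavior for densely sampled heterogeneous processes in continuous time or space. Limit laws for the leading eigenvalues of nonstationary panels were found by Zhang et al.\ \cite{zpg}, He and Zhang \cite{hz} and Liu and Wang \cite{lw1,lw2}. The paper \cite{lw1} also shows that $\lambda_1/N\to0$ for roots bounded away from the unit circle. Hamilton et al.\ \cite{hmx} observed spurious factors in simulations of stationary series with root $0.99$ and $n=1000$. Davis et al.\ \cite{dps} allowed for random coefficients, in a setting where the large eigenvalues are caused by heavy-tailed noise.

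These works do not say how many units must be persistent, and how strongly, for spurious factors to appear. To our knowledge no necessary and sufficient condition was available. Nor was there a limit theory for the natural model of Uhlig's experiment, in which the roots are drawn from a fixed distribution reaching up to unity.

The present paper answers both questions. Let
\begin{equation}\label{Lam}
k_i:=1+n(1-a_i),\qquad \Lambda:=\sum_{i=1}^N\frac1{k_i}-\max_{1\le i\le N}\frac1{k_i}.
\end{equation}
We prove that
\begin{equation}\label{main}
c(\sqrt\Lambda+\Lambda)\le\E\lambda_1-1\le C(\sqrt\Lambda+\Lambda)
\end{equation}
for all $N,n\ge2$ and all roots, with constants depending only on $\E\vep_1^4(0)$. Next, following Granger \cite{gra}, we let the $a_i$ be i.i.d., independent of the innovations, with density
\begin{equation}\label{dens}
\psi(x)(1-x)^{\beta-1},\qquad x\in[0,1),
\end{equation}
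where $\beta>0$, $\psi$ is bounded and $\psi(x)\to\psi(1)>0$ as $x\uparrow1$. Every series of this random-coefficient (RCAR(1)) panel is stationary. Table 1 displays the limits of $\lambda_j$ for fixed $j$; precise statements are in Section 4.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Exponent & Growth of $N,n$ & Normalized eigenvalue & Limit\\
\hline
$0<\beta<1$ & $N/n^\beta\to0$ & $(n^\beta/N)^{1/(2\beta)}(\lambda_j-1)$ & from a mixed Gaussian matrix\\
\cline{2-4}
& $N/n^\beta\to c\in(0,\infty)$ & $\lambda_j$ & from a Poisson Gram matrix\\
\cline{2-4}
& $N/n^\beta\to\infty$ & $n^\beta\lambda_j/N$ & $\psi(1)\mu_j$, where $\mu_j\asymp j^{\beta-1}$\\
\hline
$\beta=1$ & $N\log n/n\to\infty$ & $n\lambda_j/(N\log n)$ & $2\psi(1)$\\
\hline
$\beta>1$ & $N/n\to\infty$ & $n\lambda_j/N$ & $\E[(1+a_1)/(1-a_1)]$\\
\hline
\end{tabular}
\caption{Leading eigenvalues of the sample correlation matrix of an RCAR(1) panel}
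\end{center}
\end{table}

\begin{remark}
(i) The number $k_i$ is, up to constants, the effective dimension of the $i$th series. White noise has $\Lambda\approx N/n$ and random walks have $\Lambda=N-1$, so \eqref{main} joins the two known cases.

\smallskip
\noi (ii) When $N$ and $n$ are of the same order, the Bai--Ng criterion returns the largest permitted number of factors for $\beta<1$, and zero for $\beta>1$. For uniformly distributed roots it fails if $\lim N/n>1$ and succeeds if $\lim N/n<1$; see Corollary \ref{cor:bn}. Thus stationarity gives no protection against spurious factors, while Granger's long memory, which holds for $1<\beta\le2$, does not produce them.

\smallskip
\noi (iii) Our approach to Table 1 is taken from the work of Leipus, Philippe, Pilipauskait\.e and Surgailis \cite{lpps} on sample covariances at a fixed lag; see also \cite{ps}. There, as here, the rescaled roots closest to unity form a Poisson process, and the corresponding series become Ornstein--Uhlenbeck (O-U) paths. For eigenvalues, the remaining series must be removed in operator norm and without logarithmic losses. This is done in Proposition \ref{prop:gram}. A second moment computation would reach only the range $N/n^{2\beta}\to\infty$.

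\smallskip
\noi (iv) For $\beta\ge1$ and growth rates not listed in Table 1, we bound $\lambda_1$ but do not identify its limit. Our sharp results allow cross-sectional dependence only for Gaussian innovations and diverging eigenvalues, and they concern AR(1) dynamics. In the unit root case, \cite{ow1} allows more general short-run dynamics and dependence.
\end{remark}

Section 2 collects the matrix inequalities and introduces the limit operators. Section 3 treats arbitrary roots and proves a version of the conjecture in \cite{ow2}. Section 4 treats random roots and the Bai--Ng criterion. Several auxiliary proofs are deferred to the Appendix.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean or $L^2$ norm, and $\|\cdot\|$, $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms. The relation $A\le B$ means that $B-A$ is positive semidefinite, and $\lambda_j(A)$ is the $j$th largest eigenvalue of a symmetric matrix $A$. For a compact symmetric operator, $\lambda_j(A)$ is defined by the max--min formula. Fix $\kappa\ge\max\{3,\E\vep_1^4(0)\}$. Positive constants $c,C$ depend only on $\kappa$, except in Section 4 and Proposition \ref{prop:K}, where they may also depend on \eqref{dens}.

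\medskip
\noi{\bf\large 2.1. Linear random vectors.}
We call a finite-dimensional random vector $z$ {\it linear} if $z=\sum_s\vep_sb_s$, where the $b_s$ are non-random, $\sum_s|b_s|^2<\infty$, and the $\vep_s$ are independent with $\E\vep_s=0$, $\E\vep_s^2=1$, $\E\vep_s^4\le\kappa$. This class is closed under linear maps and contains all centered Gaussian vectors. Let $\Sigma=\E z\otimes z$. Expanding the quadratic form gives, for symmetric $A$,
\begin{equation}\label{qf}
\var\la z,Az\ra\le\kappa\sum_{r,s}\la b_r,Ab_s\ra^2=\kappa\|\Sigma^{1/2}A\Sigma^{1/2}\|_2^2 .
\end{equation}
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{qf2}
\E\la z,Az\ra\la z,Bz\ra\le(1+\kappa)\tr(A\Sigma)\tr(B\Sigma),\qquad A,B\ge0 .
\end{equation}
If $\tr\Sigma\le1$ and $\|\Sigma\|=p$, then $\|\Sigma\|_2^2\le p$ and $\var|z|^2\le\kappa p$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:lin}
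Let $z$ be linear with $\tr\Sigma=1$ and $\|\Sigma\|=p$, and let $u=z/|z|$.

\noi (i) $\P(|z|^2<1/2)\le Cp^2$, and $\E\la u,v\ra^4\le Cp^2$ for every unit vector $v$.

\noi (ii) $\E u\otimes u\ge c\Sigma$ and $\|\E u\otimes u-\Sigma\|\le Cp^{3/2}$. In particular, $\|\E u\otimes u\|\le Cp$.
\end{lemma}

\medskip
\noi{\bf\large 2.2. Signed sums of rank-one matrices.}
Let $\eta_i$ be i.i.d.\ symmetric signs, independent of all other variables. We use two standard facts (\cite{lt}, Lemma 6.3 and Theorem 4.4). {\it Symmetrization} gives $\E\|\sum(A_i-\E A_i)\|\le2\E\|\sum\eta_iA_i\|$ for independent integrable $A_i$. {\it Contraction} gives $\E\|\sum\eta_iw_iA_i\|\le\max_i|w_i|\,\E\|\sum\eta_iA_i\|$ for non-random $A_i$ and real $w_i$.

\begin{proposition}\label{prop:sign}
Let $z_1,\dots,z_N$ be independent linear vectors with covariances $\Sigma_i$. Put $\nu:=\max_i\tr\Sigma_i$ and $L:=\sum_i\|\Sigma_i\|$. Then
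\[
\E\Big\|\sum_i\eta_iz_i\otimes z_i\Big\|\le C(\nu+\sqrt{\nu L}),\qquad \E\Big\|\sum_iz_i\otimes z_i\Big\|\le C(\nu+L).
\]
\end{proposition}

For a common covariance, bounds of this type are due to Vershynin \cite{ver} and Koltchinskii and Lounici \cite{kl}. We need widely different $\Sigma_i$. The proof uses the barrier method of Batson et al.\ \cite{bss}, which was applied to random vectors in \cite{sv}. We optimize over the position of the barrier, as in \cite{alo}, and let the weight of the potential decrease with $\|\Sigma_i\|$.

\smallskip
\noi{\it Proof.} The second bound follows from the first by symmetrization. For the first, we may assume that $\nu=1$ and that $p_i:=\|\Sigma_i\|$ satisfy $p_1\ge\dots\ge p_N>0$. Let $b:=8+\sqrt L$. For a symmetric matrix $A$ with eigenvalues $\alpha_k$ and for $y>\|A\|$, put
\[
H(y,A):=\tr\big[(y-A)^{-1}+(y+A)^{-1}-2y^{-1}\Id\big]=\sum_k\frac{2\alpha_k^2}{y(y^2-\alpha_k^2)} .
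\]
This function is non-negative and non-increasing in $y$. For $p>0$ define
\[
F_p(A):=\min\{y+pb^2H(y,A):\ y\ge b,\ y>\|A\|\}.
\]
The minimum is attained, because $H(y,A)\to\infty$ as $y\downarrow\|A\|>0$. Clearly $F_p(A)\ge\|A\|$, $F_p(0)=b$, and $F_p$ is non-decreasing in $p$. We claim that for non-random $A$ and linear $z$ with $\tr\Sigma\le1$, $\|\Sigma\|=p$,
\begin{equation}\label{step}
\E F_p(A+\eta z\otimes z)\le F_p(A)+Cp/b .
\end{equation}
Given \eqref{step}, the sums $A_i:=\sum_{j\le i}\eta_jz_j\otimes z_j$ satisfy $\E F_{p_i}(A_i)\le\E F_{p_{i-1}}(A_{i-1})+Cp_i/b$, where $p_0:=p_1$. Hence $\E\|A_N\|\le b+CL/b$, as required.

To prove \eqref{step}, let $y$ be the minimizer for $A$. Put $Q_\pm:=(y\mp A)^{-1}$ and $V_\pm:=Q_\pm-y^{-1}\Id$. The right derivative at the minimizer is non-negative, so
\[
\frac1{pb^2}\ge\tr(Q_+^2+Q_-^2-2y^{-2}\Id)=\|V_+\|_2^2+\|V_-\|_2^2+\frac2yH(y,A)\ge\|V_\pm\|_2^2 .
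\]
Using $y\ge b$, $\|\Sigma\|_2\le\sqrt p$ and $Q_\pm^2\le2y^{-2}\Id+2V_\pm^2$, we get
\begin{equation}\label{three}
\tr(Q_\pm\Sigma)\le2/b,\qquad\tr(Q_\pm^2\Sigma)\le4/b^2,\qquad\|\Sigma^{1/2}Q_\pm\Sigma^{1/2}\|_2\le2\sqrt p/b .
\end{equation}
Let $q_\pm:=\la z,Q_\pm z\ra$, $r_\pm:=\la z,Q_\pm^2z\ra$, and let $\cal B$ be the event $\{\max(q_+,q_-)>1/2\}$. Since $\E q_\pm\le1/4$, \eqref{qf} and Chebyshev's inequality give $\P({\cal B})\le Cp/b^2$.

Move the barrier to $y':=y+2|z|^2\1({\cal B})$, and denote the corresponding quadratic forms by $q'_\pm,r'_\pm$. Then $q'_\pm\le q_\pm$ and $r'_\pm\le r_\pm$. Moreover $q'_\pm\le1/2$, since on $\cal B$ we have $q'_\pm\le|z|^2/(y'-\|A\|)$. Therefore $y'\mp A-z\otimes z$ are positive definite, and $y'>\|A+\eta z\otimes z\|$ for both values of $\eta$. By the Sherman--Morrison formula,
\[
H(y',A+\eta z\otimes z)=H(y',A)+\frac{\eta r'_+}{1-\eta q'_+}-\frac{\eta r'_-}{1+\eta q'_-} .
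\]
The average of the last two terms over $\eta$ equals $\sum_\pm q'_\pm r'_\pm/(1-(q'_\pm)^2)\le\frac43\sum_\pm q_\pm r_\pm$. Consequently,
\[
\E F_p(A+\eta z\otimes z)\le F_p(A)+2\E|z|^2\1({\cal B})+\frac43pb^2\sum_\pm\E q_\pm r_\pm .
\]
Here $\E|z|^2\1({\cal B})\le\P({\cal B})+(\kappa p\,\P({\cal B}))^{1/2}\le Cp/b$, while $\E q_\pm r_\pm\le Cb^{-3}$ by \eqref{qf2} and \eqref{three}. This proves \eqref{step}. \hfill$\Box$

\medskip
\noi{\bf\large 2.3. Gram matrices of standardized vectors.}
Let $z_1,\dots,z_N$ be linear with $\tr\Sigma_i=1$. Put $u_i:=z_i/|z_i|$ and define $R,S$ by \eqref{RS}. Write $p_i:=\|\Sigma_i\|$, $L:=\sum_ip_i$, and, for a set $J$ of indices, $L_J:=\sum_{j\in J}p_j$, $p_J:=\max_{j\in J}p_j$. Let $R^I$ be the matrix obtained from $R$ by setting to zero all off-diagonal entries outside $I\times I$. We consider two situations:

\smallskip
\noi (A) the $z_i$ are independent, in which case we put $K:=1$;

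\noi (B) the $z_i$ are jointly Gaussian, and $\var(\sum_i\la z_i,v_i\ra)\le K\sum_i\var\la z_i,v_i\ra$ for all vectors $v_i$.

\begin{proposition}\label{prop:gram}
(i) Under (A) or (B), $\E\|S-\E S\|\le CK(1+\sqrt L)$ and $\E\|S\|\le CK(1+L)$. Under (A), also $\E\|\sum_i\eta_iu_i\otimes u_i\|\le C(1+\sqrt L)$.

\noi (ii) Under (A), for every partition $\{1,\dots,N\}=I\cup J$,
\[
\E\|R-R^I\|^2\le C\big((1+L)L_J+|I|p_J\big).
\]
\end{proposition}

\noi{\it Proof.} (i) Split
\begin{equation}\label{split}
u_i\otimes u_i=w_iz_i\otimes z_i+h_i,\qquad w_i:=\frac2{1+|z_i|^2},\qquad h_i:=\frac{1-|z_i|^2}{1+|z_i|^2}\,u_i\otimes u_i .
\end{equation}
Then $0\le w_i\le2$ and $\E\|h_i\|_2^2\le\var|z_i|^2\le\kappa p_i$. Under (A), contraction gives
\[
\E\Big\|\sum_i\eta_iu_i\otimes u_i\Big\|\le2\E\Big\|\sum_i\eta_iz_i\otimes z_i\Big\|+\sqrt{\kappa L}.
\]
It remains to apply Proposition \ref{prop:sign}, symmetrization, and the bound $\|\E S\|\le CL$ from Lemma \ref{lem:lin}. Case (B) is treated in the Appendix.

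(ii) First let $I,J$ be any disjoint sets, and let $R_{IJ}$ be the corresponding block of $R$. Define $Tv:=(\la u_i,v\ra)_{i\in I}$. Then $\E\|T\|^2=\E\|\sum_{i\in I}u_i\otimes u_i\|\le C(1+L_I)$ by (i), and
\[
\|R_{IJ}\|^2=\Big\|\sum_{j\in J}Tu_j\otimes Tu_j\Big\|\le2\Big\|\sum_{j\in J}Tz_j\otimes Tz_j\Big\|+\|T\|^2\sum_{j\in J}\1(|z_j|^2<1/2).
\]
Given $T$, the vectors $Tz_j$ are independent and linear. Their covariances have norm at most $p_j\|T\|^2$ and trace $\nu_j:=\sum_{i\in I}\la u_i,\Sigma_ju_i\ra$. Proposition \ref{prop:sign} and Lemma \ref{lem:lin} (i) yield
\begin{equation}\label{block}
\E\|R_{IJ}\|^2\le C\big(\E\max_{j\in J}\nu_j+(1+L_I)L_J\big).
\end{equation}
Each $\nu_j$ is a sum of $|I|$ independent variables with values in $[0,p_j]$, and $\E\nu_j\le CL_I$ by Lemma \ref{lem:lin} (ii). Hence $\var\nu_j\le Cp_jL_I$ and
\begin{equation}\label{nu}
\max_{j\in J}\nu_j\le|I|p_J,\qquad\E\max_{j\in J}\nu_j\le\max_{j\in J}\E\nu_j+\Big(\sum_{j\in J}\var\nu_j\Big)^{1/2}\le C(L_I+L_J).
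\end{equation}
Now let $I,J$ be the given partition, so that $\|R-R^I\|\le\|R_{IJ}\|+\|R_{JJ}-\Id\|$. The first term is controlled by \eqref{block} and the first bound in \eqref{nu}. For the second we decouple as in \cite{bt}. The matrix $R_{JJ}-\Id$ is four times the average, over all subsets $J'\subset J$, of the blocks $R_{J',J\setminus J'}$ extended by zeros. By convexity, \eqref{block} and the second bound in \eqref{nu}, $\E\|R_{JJ}-\Id\|^2\le C(1+L_J)L_J$. \hfill$\Box$

\medskip
\noi{\bf\large 2.4. The demeaned AR(1) series.}
Let $X$ follow \eqref{ar} with a non-random root $a\in[0,1]$, and let $n\ge2$. The vector $z:=PX/(\E|PX|^2)^{1/2}$ is linear, and its covariance $\Sigma(a)$ has trace 1. Put $k:=1+n(1-a)$. With the cosine vectors $e_j(t):=\sqrt{2/n}\cos(\pi j(t-1/2)/n)$, define
\[
\Delta_k:=\sum_{j=1}^{n-1}\frac k{k^2+j^2}\,e_j\otimes e_j,\qquad\chi(a):=\frac{1+a}{n(1-a)}\,\1(n(1-a)\ge4),
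\]
where $\chi(1):=0$. We identify $v\in\R^n$ with the function $\sqrt n\,v(\lceil n\tau\rceil)$, $\tau\in(0,1]$; this is an isometry into $L^2[0,1]$. For $x>0$ and a Brownian motion $B$, let ${\cal Y}(\tau;x):=\int_{-\infty}^\tau\e^{-x(\tau-s)}\d B(s)$ be the O-U process. Let ${\cal U}(x)$ be its path on $[0,1]$, demeaned and divided by the $L^2$ norm of the demeaned path. The Appendix contains the proof of the following lemma.

\begin{lemma}\label{lem:ar}
(i) $c\Delta_k\le\Sigma(a)\le C\Delta_k$. In particular, $c/k\le\|\Sigma(a)\|\le C/k$.

\noi (ii) For $j<n$ and a unit vector $v$ in the span of $e_1,\dots,e_j$,
\[
\chi(a)-C_jk^{-2}\le\la v,\Sigma(a)v\ra\le\|\Sigma(a)\|\le\chi(a)+Ck^{-2},
\]
where $C_j$ depends only on $j$.

\noi (iii) If $n\to\infty$ and $n(1-a)\to x\in(0,\infty)$, then $z/|z|\to_{\rm d}{\cal U}(x)$ in $L^2[0,1]$.
\end{lemma}

\medskip
\noi{\bf\large 2.5. The limit operators.}
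Let $0<\beta<1$, and let $\xi_1<\xi_2<\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $x^{\beta-1}\d x$. Take independent copies ${\cal U}_k$ of $\cal U$ and independent $N(0,1)$ variables $g_{kl}=g_{lk}$, $k<l$, all independent of the $\xi_k$. For $\rho>0$ we define two infinite random matrices by
\begin{equation}\label{limits}
({\cal R}_\rho)_{kl}:=\la{\cal U}_k(\xi_k/\rho),{\cal U}_l(\xi_l/\rho)\ra,\qquad{\cal W}_{kl}:=g_{kl}\sqrt{\frac2{\xi_k+\xi_l}}\quad(k\ne l),\quad{\cal W}_{kk}:=0 .
\end{equation}
The third limit is the non-random operator
\[
{\cal K}_\beta:=\int_0^\infty\E[{\cal U}(x)\otimes{\cal U}(x)]\,x^{\beta-1}\d x\qquad\text{on }L^2[0,1].
\]

\begin{proposition}\label{prop:K}
The integral defining ${\cal K}_\beta$ converges in operator norm. The operator is compact, and its eigenvalues $\mu_j:=\lambda_j({\cal K}_\beta)$ satisfy $cj^{\beta-1}\le\mu_j\le Cj^{\beta-1}$.
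\end{proposition}

The proof is in the Appendix. The lower bound shows that $\tr{\cal K}_\beta=\infty$, in contrast with the limit operators in \cite{ow1,ow2}.

\section{Leading eigenvalues of panels with arbitrary roots}

In this section the roots $a_i\in[0,1]$ are non-random and may depend on $N$ and $n$.

\begin{theorem}\label{thm:two}
For all $N,n\ge2$ and all roots,
\[
c(\sqrt\Lambda+\Lambda)\le\E\lambda_1-1\le(\E\|R-\Id\|^2)^{1/2}\le C(\sqrt\Lambda+\Lambda).
\]
\end{theorem}

The next theorem also covers {\it Gaussian panels with dependence $K$}. By this we mean that the vectors $(\vep_1(t),\dots,\vep_N(t))$, $t\in\Z$, are i.i.d.\ $N(0,\Omega)$, where $\Omega$ has unit diagonal and $\|\Omega\|\le K$. For independent units we put $K=1$.

\begin{theorem}\label{thm:det}
For independent units, and for Gaussian panels with dependence $K$,
\[
\E\|S-\E S\|\le CK(1+\sqrt\Lambda),\qquad cj^{-2}\Lambda\le\lambda_j(\E S)\le C(1+\Lambda),\quad1\le j<n .
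\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Consider any sequence of panels.

\noi (i) Let the units be independent. Then $\lambda_1\to_{\rm p}1$ if and only if $\Lambda\to0$; $\lambda_1=O_{\rm p}(1)$ if and only if $\Lambda=O(1)$; and $\lambda_1/N\to_{\rm p}0$ if and only if $\Lambda/N\to0$.

\noi (ii) In the setting of Theorem \ref{thm:det}, if $\Lambda/K^2\to\infty$, then $\lambda_j/\lambda_j(\E S)\to_{\rm p}1$ for every fixed $j<n$.
\end{corollary}

Thus, as soon as $\Lambda$ diverges, the leading eigenvalues are determined by the matrix $\E S$. This matrix depends only on the dynamics of the individual series and carries no information about their comovement.

The conjecture of \cite{ow2} concerns the regime $L\asymp N$, where a Hilbert--Schmidt estimate is enough. We record the following version of it. For $Z\in L^2([0,1]^d)$ write $\bar Z:=Z-\int Z$. Divide $[0,1]^d$ into $n$ congruent cubes, and let $Z^{(n)}$ be the step function given by the values of $Z$ at their centers.

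\begin{proposition}\label{prop:conj}
Let $Z_i$, $i\ge1$, be measurable centered random fields on $[0,1]^d$ such that
\[
\sup_{i,\tau}\E Z_i^4(\tau)<\infty,\qquad\lim_{\delta\to0}\,\sup_i\sup_{|\tau-\tau'|\le\delta}\E(Z_i(\tau)-Z_i(\tau'))^2=0 .
\]
Suppose that the fields are independent, or that the sampled vectors $Z_i^{(n)}$, $i\le N$, satisfy (B) with $K=o(N)$. Then, as $N,n\to\infty$,
\[
\Big\|\frac1N\sum_{i=1}^N\bar Z_i^{(n)}\otimes\bar Z_i^{(n)}-\frac1N\sum_{i=1}^N\E\bar Z_i\otimes\bar Z_i\Big\|_2\to_{\rm p}0 .
\]
The eigenvalues of the second average beyond the $r$th have a sum tending to zero as $r\to\infty$, uniformly in $N$. If $\sup_i\P(|\bar Z_i|\le\delta)\to0$ as $\delta\to0$, both statements also hold for the standardized paths $\bar Z_i^{(n)}/|\bar Z_i^{(n)}|$ and $\bar Z_i/|\bar Z_i|$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:two}}

Number the units so that $k_1\le\dots\le k_N$. Then $\Lambda=\sum_{j\ge2}1/k_j$. Put $W:=R-\Id$ and $\lambda:=\lambda_1-1$; note that $0\le\lambda\le\|W\|$, since $\tr W=0$.

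\smallskip
\noi{\it Upper bound.} Apply Proposition \ref{prop:gram} (ii) with $I=\{1\}$, for which $R^I=\Id$. By Lemma \ref{lem:ar} (i), $p_J\le L_J\le C\Lambda$, and $L\le1+L_J$. Hence $\E\|W\|^2\le C(\Lambda+\Lambda^2)$.

\smallskip
\noi{\it Lower bound.} The spectrum of $W$ lies in $[-\omega,\lambda]$, where $\omega:=\min(1,\|W\|)$. Therefore $(\lambda-W)(\omega+W)\ge0$. The $(1,1)$ entry of this inequality, together with $W_{11}=0$, gives
\begin{equation}\label{row}
\zeta^2:=\sum_{j\ge2}R_{1j}^2\le\lambda\min(1,\|W\|).
\end{equation}
By independence and Lemmas \ref{lem:lin} (ii) and \ref{lem:ar} (i), for $j\ge2$,
\[
\E R_{1j}^2=\tr(\E u_1\otimes u_1\;\E u_j\otimes u_j)\ge c\sum_{m=1}^{n-1}\frac{k_1k_j}{(k_1^2+m^2)(k_j^2+m^2)}\ge\frac c{k_j}.
\]
Indeed, as $1\le k_1\le n+1$, at least $k_1/3$ of the indices satisfy $m\le k_1$, and each of them contributes at least $1/(4k_1k_j)$. Thus $\E\lambda\ge\E\zeta^2\ge c\Lambda$, which settles the case $\Lambda\ge1$.

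Let $\Lambda<1$. Conditioning on $u_1$ in Lemma \ref{lem:lin} (i) gives $\E R_{1j}^4\le Ck_j^{-2}$, so $\E\zeta^4\le C\Lambda^2$ by Minkowski's inequality. H\"older's inequality then yields $\E\zeta\ge(\E\zeta^2)^{3/2}(\E\zeta^4)^{-1/2}\ge c\sqrt\Lambda$. By \eqref{row} and the upper bound,
\[
c\Lambda\le(\E\zeta)^2\le\E\lambda\;\E\|W\|\le C\sqrt\Lambda\;\E\lambda .
\]
This completes the proof. \hfill$\Box$

\subsection{Proofs of Theorem \ref{thm:det}, Corollary \ref{cor:iff} and Proposition \ref{prop:conj}}

\noi{\it Proof of Theorem \ref{thm:det}.} A Gaussian panel with dependence $K$ satisfies (B), because each $\la z_i,v_i\ra$ is a linear form in the innovations of unit $i$. Also $L\le C(1+\Lambda)$ by Lemma \ref{lem:ar} (i). The two upper bounds now follow from Proposition \ref{prop:gram} (i) and Lemma \ref{lem:lin} (ii). Finally, $\E S\ge c\sum_i\Delta_{k_i}$, and the $j$th eigenvalue of this sum is $\sum_ik_i/(k_i^2+j^2)\ge\Lambda/(2j^2)$. \hfill$\Box$

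\smallskip
\noi{\it Proof of Corollary \ref{cor:iff}.} By Theorem \ref{thm:two} and the Paley--Zygmund inequality, $\lambda_1-1\ge c(\sqrt\Lambda+\Lambda)$ with probability at least $c$. Together with Markov's inequality, this gives (i). Part (ii) follows from Theorem \ref{thm:det} and Weyl's inequality. \hfill$\Box$

\smallskip
\noi{\it Proof of Proposition \ref{prop:conj}.} Apply \eqref{geb} of the Appendix to each matrix entry; for independent fields it holds with $K=1$. It shows that the mean squared Hilbert--Schmidt distance between the first average and its expectation is $O(K/N)$. This expectation differs from the second average, in trace norm, by at most
\[
\sup_i\E|\bar Z_i^{(n)}-\bar Z_i|\,(|\bar Z_i^{(n)}|+|\bar Z_i|),
\]
which tends to zero as $n\to\infty$. This proves the first statement. The second follows since the expectation has rank at most $n$. For standardized paths, argue in the same way using $\big|v/|v|-v'/|v'|\big|\le2\min(1,|v-v'|/|v'|)$. \hfill$\Box$

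\section{Leading eigenvalues of random-coefficient panels}

From now on the roots are i.i.d.\ with density \eqref{dens}, and $N,n\to\infty$. We list the units in decreasing order of their roots, and regard $N\times N$ matrices as operators on $L^2(\N)$ by adding zero rows and columns.

\begin{theorem}\label{thm:rc}
Let $0<\beta<1$ and
\[
\rho\equiv\rho_{N,n}:=(\psi(1)N)^{1/\beta}/n\ \to\ \rho_\infty\in[0,\infty].
\]

\noi (i) Let $\rho_\infty=\infty$. Then $\|\rho^{-\beta}S-{\cal K}_\beta\|\to_{\rm p}0$. In particular, $\rho^{-\beta}\lambda_j\to_{\rm p}\mu_j$ for each $j$. If $\mu_r>\mu_{r+1}$, the projection on the first $r$ estimated factors converges in norm, in probability, to the projection on the first $r$ eigenfunctions of ${\cal K}_\beta$.

\smallskip
\noi (ii) Let $\rho_\infty=0$. Then $\cal W$ is a.s.\ a compact operator, $\rho^{-1/2}(R-\Id)\to_{\rm d}{\cal W}$ in operator norm, and
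\[
\{\rho^{-1/2}(\lambda_j-1),\ j\ge1\}\to_{\rm fdd}\{\lambda_j({\cal W}),\ j\ge1\}.
\]

\noi (iii) Let $0<\rho_\infty<\infty$. Then ${\cal R}_{\rho_\infty}-\Id$ is a.s.\ a compact operator, $R-\Id\to_{\rm d}{\cal R}_{\rho_\infty}-\Id$ in operator norm, and
\[
\{\lambda_j-1,\ j\ge1\}\to_{\rm fdd}\{\lambda_j({\cal R}_{\rho_\infty}-\Id),\ j\ge1\}.
\]
\end{theorem}

\begin{theorem}\label{thm:big}
Let $\beta\ge1$. Put $m_n:=2\psi(1)\log n$ if $\beta=1$, and $m_n:=\E[(1+a_1)/(1-a_1)]$ if $\beta>1$. Then $\lambda_1=O_{\rm p}(1+Nm_n/n)$. If $Nm_n/n\to\infty$, then $n\lambda_j/(Nm_n)\to_{\rm p}1$ for each $j$.
\end{theorem}

So for $\beta\ge1$ diverging eigenvalues do not separate from each other, whereas for $\beta<1$ the scree plot follows the power law $j^{\beta-1}$.

For standardized data and a fixed $r_{\max}\ge1$, the estimator of the number of factors based on the criterion $IC_{p2}$ of \cite{bn} is the minimizer $\hat r$ of
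\[
IC(r):=\log\Big(1-\frac1N\sum_{j\le r}\lambda_j\Big)+r\,\frac{N+n}{Nn}\log\min(N,n),\qquad0\le r\le r_{\max}.
\]
The true number of factors is zero.

\begin{corollary}\label{cor:bn}
The following statements hold with probability tending to one.

\noi (i) If $\beta>1$, then $\hat r=0$.

\noi (ii) Let $\beta=1$ and $N/(N+n)\to\alpha\in[0,1]$. Then $\hat r=0$ if $2\psi(1)\alpha<1$, and $\hat r=r_{\max}$ if $2\psi(1)\alpha>1$.

\noi (iii) Let $\beta<1$ and $\psi(1)N/(n^\beta\log N)\to\theta\in[0,\infty]$, where $\theta\mu_r\ne1$ for all $r\le r_{\max}$. Then $\hat r=\#\{1\le r\le r_{\max}:\theta\mu_r>1\}$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:rc} (i), Theorem \ref{thm:big} and Corollary \ref{cor:bn} remain true for Gaussian panels with bounded dependence $K$. Their proofs use only the value of $\E S$, which does not involve $\Omega$, and the bound \eqref{uncond} below. To obtain that bound, apply Proposition \ref{prop:gram} (i) to $S-\E[S|a_1,\dots,a_N]$. The remaining term $\E[S|a_1,\dots,a_N]-\E S$ is the same as for independent units, and so satisfies \eqref{uncond} by Jensen's inequality.
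\end{remark}

We begin the proofs with the part common to cases (ii) and (iii) of Theorem \ref{thm:rc}. The idea is to keep the finitely many units whose rescaled roots lie in a bounded interval, and to remove the others by Proposition \ref{prop:gram} (ii). Put
\[
\gamma:=(\psi(1)N)^{1/\beta}=\rho n,\qquad x_i:=\gamma(1-a_i),\qquad\text{so that}\quad k_i=1+x_i/\rho .
\]
The points $x_i$ have mean measure
\begin{equation}\label{int}
\frac{\psi(1-x/\gamma)}{\psi(1)}\,x^{\beta-1}\d x,\qquad0<x\le\gamma .
\end{equation}
Lemma \ref{lem:ar} (i) gives $p_i\le C/(1+x_i/\rho)$, whence
\begin{equation}\label{EL}
\E L\le C\rho^\beta
\end{equation}
for every value of $\rho$.

Let $\rho_\infty<\infty$ and $M\ge1$. Take $I:=\{i:x_i\le M\}$ and let $J$ be its complement. By \eqref{int},
\[
\E|I|\le CM^\beta,\qquad p_J\le C\rho/M,\qquad\E L_J\le C\rho M^{\beta-1}.
\]
Moreover $\E LL_J\le(1+\E L)\E L_J$, because the roots are i.i.d.\ and $p_i\le1$. Put $W:=\rho^{-1/2}(R-\Id)$ and $W^M:=\rho^{-1/2}(R^I-\Id)$. Proposition \ref{prop:gram} (ii), applied conditionally on the roots, gives
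\begin{equation}\label{trunc}
\E\|W-W^M\|^2\le C(1+\rho^\beta)M^{\beta-1}.
\end{equation}

Let $W_\infty$ denote $\cal W$ in case (ii) and $\rho_\infty^{-1/2}({\cal R}_{\rho_\infty}-\Id)$ in case (iii). Let $W_\infty^M$ be its restriction to the indices with $\xi_k\le M$. In subsections \ref{sec:iii} and \ref{sec:ii} we prove the following.

\smallskip
\noi (F) {\it For $m$ independent series with roots $1-x_k/\gamma$, where $x_1,\dots,x_m>0$ are fixed, the matrix $\rho^{-1/2}(R-\Id)$ converges in distribution to the $m\times m$ matrix defined like $W_\infty$, with $x_k$ in place of $\xi_k$.}

\smallskip
Let us deduce (ii) and (iii) from (F). By \eqref{int}, $|I|$ converges in law to a Poisson variable with mean $M^\beta/\beta$. Given $|I|$, the points in $(0,M]$ are the order statistics of an i.i.d.\ sample whose density converges in $L^1$ to $\beta x^{\beta-1}/M^\beta$. Hence $\{x_i:i\in I\}$ converges in total variation to $\{\xi_k:\xi_k\le M\}$. By (F), $W^M\to_{\rm d}W_\infty^M$ jointly with these points, and therefore jointly for any two values of $M$.

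Fatou's lemma and \eqref{trunc} now give $\E\|W_\infty^{M'}-W_\infty^M\|^2=O(M^{\beta-1})$ uniformly in $M'>M$. So the finite-rank operators $W_\infty^{2^l}$ converge a.s.\ in norm as $l\to\infty$. Their limit is compact and has matrix $W_\infty$. By \eqref{trunc} and (\cite{bil}, Theorem 3.2), $W\to_{\rm d}W_\infty$ in the separable Banach space of compact operators on $L^2(\N)$.

It remains to pass to eigenvalues, which are 1-Lipschitz functions of the operator. With probability tending to one we have $|J|\ge j$, and then adding zero rows and columns does not change $\lambda_j(W^M)$. Hence $\rho^{-1/2}(\lambda_j-1)$ differs from the $j$th max--min value of the operator $W$ by at most $2\|W-W^M\|$. Since $M$ is arbitrary, the difference is $o_{\rm p}(1)$, and the asserted convergence follows.

\subsection{Proof of Theorem \ref{thm:rc} (iii): case $0<\rho_\infty<\infty$}\label{sec:iii}

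Here $n(1-a_k)=x_k/\rho\to x_k/\rho_\infty$. By Lemma \ref{lem:ar} (iii) and independence, $(u_k)_{k\le m}\to_{\rm d}({\cal U}_k(x_k/\rho_\infty))_{k\le m}$. Taking scalar products proves (F). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:rc} (ii): case $\rho_\infty=0$}\label{sec:ii}

Now $\gamma\to\infty$ and $\gamma=o(n)$, so the series are mildly integrated in the sense of \cite{pm}. As in that paper, we use a martingale decomposition. Let $s_k^2:=1-a_k^2\sim2x_k/\gamma$ and $Y_k(t):=s_kX_k(t)$. The covariance matrix of $(Y_k(1),\dots,Y_k(n))$ has trace $n$ and norm at most $2/(1-a_k)=O(\rho n)$. By this and \eqref{qf}, each of the variables
\begin{equation}\label{small}
n^{-1}|Y_k|^2-1,\qquad n^{-1}\sum_{t=1}^nY_k(t),\qquad n^{-1}\la Y_k,Y_l\ra\quad(k\ne l)
\end{equation}
has second moment $O(\rho)$. Consequently, for $k\ne l$,
\[
\rho^{-1/2}R_{kl}=\rho^{1/2}\gamma^{-1}\la Y_k,Y_l\ra+o_{\rm p}(1).
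\]
Multiplying the recursions for $Y_k$ and $Y_l$ and summing over $t$, we obtain
\[
(1-a_ka_l)\la Y_k,Y_l\ra=\sum_{t=1}^nd_{kl}(t)+s_ks_l\sum_{t=1}^n\vep_k(t)\vep_l(t)+a_ka_l\big(Y_k(0)Y_l(0)-Y_k(n)Y_l(n)\big),
\]
where $d_{kl}(t):=a_ks_lY_k(t-1)\vep_l(t)+a_ls_kY_l(t-1)\vep_k(t)$. After multiplication by $\rho^{1/2}$, the last two terms are $O_{\rm p}(\gamma^{-1/2})$ and $O_{\rm p}(\rho^{1/2})$. Also $\gamma(1-a_ka_l)\to x_k+x_l$. Thus (F) will follow if the martingales $\rho^{1/2}\sum_td_{kl}(t)$, $k<l$, converge jointly to independent $N(0,2(x_k+x_l))$ variables.

Their conditional variances are
\[
\rho\sum_{t=1}^n\big(a_k^2s_l^2Y_k^2(t-1)+a_l^2s_k^2Y_l^2(t-1)\big)\to_{\rm p}2(x_l+x_k),
\]
by \eqref{small} and stationarity. The conditional covariance of two disjoint pairs is zero. For pairs $\{k,l\}$ and $\{k,l'\}$ with $l\ne l'$, it equals $\rho\,a_la_{l'}s_k^2\sum_tY_l(t-1)Y_{l'}(t-1)=O_{\rm p}(\rho^{1/2})$. Finally, $\E Y_k^4(t)\le C$, so $\rho^2\sum_t\E d_{kl}^4(t)=O(\rho^2n/\gamma^2)=O(1/n)$. The martingale CLT (\cite{hh}, Corollary 3.1) and the Cram\'er--Wold device complete the proof. \hfill$\Box$

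\subsection{Proof of Theorem \ref{thm:rc} (i): case $\rho_\infty=\infty$}

The matrix $S$ does not depend on the order of the units, and before ordering the $u_i$ are i.i.d. We first symmetrize, then condition on the roots and use Proposition \ref{prop:gram} (i). This gives, for every $\beta>0$,
\begin{equation}\label{uncond}
\E\|S-\E S\|\le C(1+\sqrt{\E L}),\qquad\E\lambda_1\le C(1+\E L).
\end{equation}
By \eqref{EL}, $\|S-\E S\|=o_{\rm p}(\rho^\beta)$. Let $G_n(x)$ be the expectation of $u\otimes u$ for a series with root $1-x/n$. Then
\begin{equation}\label{ES}
\rho^{-\beta}\E S=\int_0^nG_n(x)\,\frac{\psi(1-x/n)}{\psi(1)}\,x^{\beta-1}\d x .
\end{equation}
By \eqref{Gn} of the Appendix and dominated convergence, \eqref{ES} tends to ${\cal K}_\beta$ in norm. Eigenvalues, and spectral projections associated with an isolated part of the spectrum, are continuous in operator norm. This proves (i). \hfill$\Box$

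\subsection{Proofs of Theorem \ref{thm:big} and Corollary \ref{cor:bn}}

\noi{\it Proof of Theorem \ref{thm:big}.} Let $a$ have density \eqref{dens} and $k=1+n(1-a)$. We have
\begin{equation}\label{mom}
n\E k^{-1}\le Cm_n,\qquad n\E k^{-3/2}=o(m_n),\qquad n\E\chi(a)\sim m_n .
\end{equation}
For $\beta>1$ this follows by dominated convergence, since $n/k\le(1-a)^{-1}$ and $\E(1-a)^{-1}<\infty$. For $\beta=1$ the three quantities are $O(\log n)$, $O(1)$ and $\int_{4/n}^1(2-y)\psi(1-y)y^{-1}\d y$, respectively.

Thus $\E L\le CNm_n/n$, and \eqref{uncond} gives the first assertion. If $Nm_n/n\to\infty$, it also gives $\|S-\E S\|=o_{\rm p}(Nm_n/n)$. By Lemma \ref{lem:lin} (ii), Lemma \ref{lem:ar} (ii) and the max--min formula,
\[
\big|\lambda_j(\E S)-N\E\chi(a)\big|\le(C+C_j)N\E k^{-3/2}.
\]
The second assertion now follows from \eqref{mom}. \hfill$\Box$

\smallskip
\noi{\it Proof of Corollary \ref{cor:bn}.} Let $\pi_{N,n}:=(1+N/n)\log\min(N,n)$. Since $\E L=o(N)$, \eqref{uncond} gives $\lambda_1/N\to_{\rm p}0$. Therefore
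\[
N\big(IC(r)-IC(r-1)\big)=\pi_{N,n}-(1+o_{\rm p}(1))\lambda_r .
\]
If $\lambda_r/\pi_{N,n}\to_{\rm p}\theta_r\ne1$ for each $r\le r_{\max}$, then $\theta_r$ is non-increasing and $\P(\hat r=\#\{r:\theta_r>1\})\to1$. It remains to find $\theta_r$.

(i) Here $\lambda_1=O_{\rm p}(1+N/n)$, so $\theta_r=0$.

(ii) If $\alpha>0$, then $\pi_{N,n}\sim\alpha^{-1}(N/n)\log n$, and Theorem \ref{thm:big} gives $\theta_r=2\psi(1)\alpha$. If $\alpha=0$, then $\pi_{N,n}\sim\log N$ and $(N/n)\log n=(N/n)(\log N+\log(n/N))=o(\log N)$. So $\theta_r=0$.

(iii) Note that $\rho^\beta/\log N\to\theta$. If $\theta<\infty$, then $N=o(n)$ and $\pi_{N,n}\sim\log N$. We get $\theta_r=\theta\mu_r$, from Theorem \ref{thm:rc} (i) when $\theta>0$, and from \eqref{EL}, \eqref{uncond} when $\theta=0$. If $\theta=\infty$, the ratio $\rho^\beta/\pi_{N,n}$ is at least $\rho^\beta/(2\log N)$ for $N\le n$, and at least $\psi(1)n^{1-\beta}/(2\log n)$ for $N>n$. Hence $\theta_r=\infty$, again by Theorem \ref{thm:rc} (i). \hfill$\Box$

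\appendix
\section{Appendix}

\noi{\it Proof of Lemma \ref{lem:lin}.} (i) Put $c_{rs}:=\la b_r,b_s\ra$. Then $\sum_sc_{ss}=1$, $\sum_{r,s}c_{rs}^2=\|\Sigma\|_2^2\le p$, and
\[
|z|^2=\sum_sc_{ss}\vep_s^2+2\sum_s\vep_s\sum_{r<s}c_{rs}\vep_r .
\]
For martingale differences $d_s$, the inequalities of Burkholder and Minkowski give $(\E(\sum d_s)^4)^{1/2}\le C\sum(\E d_s^4)^{1/2}$. Using this twice, we see that the off-diagonal part has fourth moment at most $Cp^2$. So it is below $-1/4$ with probability at most $Cp^2$.

For the diagonal part, the inequality $\e^{-y}\le1-y+y^2/2$, $y\ge0$, gives $\E\exp(-\theta\sum c_{ss}\vep_s^2)\le\exp(-\theta+\theta^2\kappa p/2)$ for $\theta>0$. With $\theta=1/(4\kappa p)$ we get $\P(\sum c_{ss}\vep_s^2<3/4)\le\e^{-1/(32\kappa p)}\le Cp^2$. This proves the first bound. The second follows from $\la u,v\ra^4\le4\la z,v\ra^4+\1(|z|^2<1/2)$ and \eqref{qf2}.

(ii) Since $z=|z|u$, the Cauchy--Schwarz inequality and \eqref{qf2} give
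\[
\la v,\Sigma v\ra^2=\big(\E\la u,v\ra|z|\la z,v\ra\big)^2\le(1+\kappa)\,\E\la u,v\ra^2\,\la v,\Sigma v\ra ,
\]
which is the lower bound. Next, $\la u,v\ra^2-\la z,v\ra^2=\la u,v\ra^2(1-|z|^2)$. By (i), the expectation of this is at most $(Cp^2\cdot\kappa p)^{1/2}$ in absolute value. \hfill$\Box$

\medskip
\noi{\it Proof of Proposition \ref{prop:gram} (i) under (B).} We use three facts about Gaussian vectors.

First, by (\cite{cdp}, Theorem 1 (i)), condition (B) implies $\E\prod_if_i(z_i)\le\prod_i(\E f_i(z_i)^K)^{1/K}$ for all measurable $f_i\ge0$. Take $f_i=\e^{\theta\varphi_i}$ with bounded $\varphi_i$, and expand the logarithms of both sides to second order at $\theta=0$. This gives
\begin{equation}\label{geb}
\var\Big(\sum_i\varphi_i(z_i)\Big)\le K\sum_i\var\varphi_i(z_i),
\end{equation}
which extends to square-integrable $\varphi_i$ by truncation. Applied to the entries of $h_i$ in \eqref{split}, it shows that $\E\|\sum_i(h_i-\E h_i)\|_2^2\le\kappa KL$.

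Second, let $z=(z_i)$, and let $\tilde z=(\tilde z_i)$ have independent components with the same marginal laws. By (B), $\sqrt K\tilde z$ is distributed as $z$ plus an independent centered Gaussian vector. Hence
\begin{equation}\label{comp}
\E\Phi(z)\le\sqrt K\,\E\Phi(\tilde z)\qquad\text{for every seminorm }\Phi .
\end{equation}

Third, the Maurey--Pisier inequality (\cite{pis}, Theorem 2.2) states that $\E\|F(z)-\E F(z)\|\le\frac\pi2\E\|F'(z)z'\|$. Here $F$ is a smooth map into a normed space with bounded derivative, and $z'$ is an independent copy of $z$.

We apply this to $F(z):=\sum_iw_iz_i\otimes z_i$. By \eqref{comp}, at the cost of a factor $\sqrt K$ we may replace $z'$ by a copy $\tilde z'$ of $\tilde z$, independent of $z$ and $\tilde z$. We have
\[
F'(z)\tilde z'=\sum_iw_i(z_i\otimes\tilde z_i'+\tilde z_i'\otimes z_i)-\sum_iw_i^2\la z_i,\tilde z'_i\ra\,z_i\otimes z_i .
\]
Given $z$, the terms of the second sum are independent and centered. So its mean squared Hilbert--Schmidt norm is at most $\sum_ip_i\E w_i^4|z_i|^6\le16L$.

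The $\tilde z_i'$ are independent and symmetric. By contraction and \eqref{comp}, the expected norm of the first sum is therefore at most $4\sqrt K\,\E\|\sum_i\eta_i\tilde z_i\otimes\tilde z_i'\|$. The last matrix is an off-diagonal block of $\sum_i\eta_iy_i\otimes y_i$, where $y_i:=(\tilde z_i,\tilde z_i')$ has a covariance of trace 2 and norm $p_i$. Proposition \ref{prop:sign} bounds its expected norm by $C(1+\sqrt L)$. Collecting the estimates, we get $\E\|S-\E S\|\le CK(1+\sqrt L)$. The bound on $\E\|S\|$ follows from $\|\E S\|\le CL$. \hfill$\Box$

\medskip
\noi{\it Proof of Lemma \ref{lem:ar}.} Let $Dv:=(v(t+1)-v(t))_{t<n}$, and let $\mathcal H$ be the range of $P$. The vectors $e_j$ form an orthonormal basis of $\cal H$, and $D^*De_j=4\sin^2(\pi j/2n)e_j$. For $a<1$, the covariance matrix $\Gamma$ of $X$ satisfies
\begin{equation}\label{inv}
\la v,\Gamma^{-1}v\ra=(1-a)^2|v|^2+a|Dv|^2+a(1-a)\big(v^2(1)+v^2(n)\big).
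\end{equation}
If $v\in\cal H$, then $v(s)v(s+1)\le0$ for some $s$, and so $v^2(s)\le|v||Dv|$. Also $|v^2(t)-v^2(s)|\le2|v||Dv|$ for all $t$. Hence
\begin{equation}\label{sup}
v^2(1)+v^2(n)\le6|v||Dv|,\qquad v\in{\cal H}.
\end{equation}

(i) Let ${\cal Q}$ be the quadratic form on $\cal H$ of the inverse covariance of $PX$, and put ${\cal Q}_0(v):=(1-a)^2|v|^2+|Dv|^2$. If $a=1$, then $DX$ is white noise and ${\cal Q}={\cal Q}_0$. If $a<1$, the Schur complement formula shows that ${\cal Q}(v)$ is the minimum of \eqref{inv} over the translates of $v$ by constant vectors. By \eqref{sup} and $|Dv|\le2|v|$,
\[
{\cal Q}_0(v)/20\le(1-a)^2|v|^2+a|Dv|^2\le{\cal Q}(v)\le4{\cal Q}_0(v).
\]
The eigenvalues of ${\cal Q}_0$ are comparable to $(k^2+j^2)/n^2$, with absolute constants. Thus the covariance of $PX$ lies between two absolute multiples of $n^2\Delta_k/k$. Since $1\le k\le n+1$, we have $c\le\tr\Delta_k\le C$. Dividing by the trace proves (i).

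(ii) Put $x:=n(1-a)$. For $x<4$ the claim is trivial, because $\chi(a)=0$ and $k<5$. Let $x\ge4$, so that $\chi:=\chi(a)\le2/x\le1/2$. The matrix $\Gamma_0:=(1-a^2)\Gamma=(a^{|t-s|})$ has norm at most $n\chi$, and hence $n(1-\chi)\le\tr(P\Gamma_0P)\le n$. Therefore $\|\Sigma(a)\|\le\chi/(1-\chi)\le\chi+8x^{-2}$. For $v$ as in the lemma, $|Dv|\le\pi j/n$. By \eqref{inv} and \eqref{sup},
\[
\la v,\Sigma(a)v\ra\ge\frac{\la v,\Gamma_0v\ra}n\ge\frac{1-a^2}{n\la v,\Gamma^{-1}v\ra}\ge\frac\chi{1+6\pi j/x+\pi^2j^2/x^2}\ge\chi-C_jx^{-2}.
\]

(iii) The process $n^{-1/2}X(\lceil n\tau\rceil)$ is linear in the innovations, with weights at most $n^{-1/2}$. Its covariance tends to $\e^{-x|\tau-\tau'|}/(2x)$. By Lyapunov's theorem, its finite-dimensional distributions converge to those of ${\cal Y}(\cdot;x)$. Since $\E(X(t)-X(s))^2\le2|t-s|$, the process is approximated in mean square in $L^2[0,1]$ by its discretization on a fixed fine grid, uniformly for large $n$. So the convergence holds in $L^2[0,1]$. The limit path is a.s.\ non-constant, and the continuous mapping theorem applies. \hfill$\Box$

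\medskip
\noi{\it Proof of Proposition \ref{prop:K}.} Let $G_n(x)$ be as in \eqref{ES}. By Lemma \ref{lem:ar} (iii) and Skorohod's representation, and by Lemmas \ref{lem:lin} (ii) and \ref{lem:ar} (i),
\begin{equation}\label{Gn}
\|G_n(x)-\E\,{\cal U}(x)\otimes{\cal U}(x)\|\to0,\qquad\|G_n(x)\|\le C/(1+x).
\end{equation}
As $\beta<1$, the integral defining ${\cal K}_\beta$ converges in norm. It is the norm limit of the finite-rank operators $\int_0^nG_n(x)x^{\beta-1}\d x$, and so is compact.

Splitting the expectation according to whether $|z|^2\ge1/2$, the same lemmas give
\[
c\Delta_{1+x}\le G_n(x)\le C\Delta_{1+x}+G_n'(x),\qquad G_n'(x)\ge0,\quad\tr G_n'(x)\le C(1+x)^{-2}.
\]
The integral of $G_n'(x)x^{\beta-1}$ has bounded trace, so its $j$th eigenvalue is at most $C/j$. Integrating, applying Weyl's inequalities and letting $n\to\infty$, we obtain $\mu_j\ge c\delta_j$ and $\mu_{2j-1}\le C\delta_j+C/j$, where
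\[
\delta_j:=\int_0^\infty\frac{(1+x)x^{\beta-1}}{(1+x)^2+j^2}\,\d x\ \asymp\ j^{\beta-1}.
\]
The proposition follows. \hfill$\Box$

\end{document}
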